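\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\left\langle #1\right\rangle_{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Nodal lines on the square]{Nodal lines of random eigenfunctions on the square: the optimal scale and the full spectrum}
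\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the expected nodal length of Gaussian Dirichlet eigenfunctions of the square in small boxes. Let $\pi^2n$ be the eigenvalue and $N$ the number of lattice points on the circle of radius $\sqrt n$. Klurman and Sartori obtained a two term expansion in boxes of side $s>n^{-1/2+\varepsilon}$, for almost all $n$. We prove that, for almost all $n$, this expansion holds uniformly in the position of the box if and only if $s\sqrt n/(N\log N)\to\infty$. Below this scale Berry's logarithmic deficiency takes over at the boundary, and we compute the transition. We also prove that in boxes of fixed size the expansion holds along every sequence with $N\to\infty$, as conjectured for the whole square by Cammarota, Klurman and Wigman.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Eigenfunctions on domains with boundary}
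Let $\phi$ solve $\Delta\phi+k^2\phi=0$ in a bounded plane domain and vanish on its boundary. When the boundary is analytic, the length of the nodal set $\phi^{-1}(0)$ is of order $k$, by the work of Donnelly and Fefferman \cite{DF90}. The boundary can thus be visible only in finer asymptotics.

Berry \cite{B1} proposed to model chaotic eigenfunctions by Gaussian superpositions of plane waves, and in \cite{B2} he imposed on this model the Dirichlet condition along a line. He found that, at a large distance $Y/k$ from the line, the mean density of the nodal set is multiplied by $1-1/(32\pi Y)$, up to oscillating and lower order terms. A boundary strip of width $R/k$ therefore loses a proportion
\begin{equation}\label{berry}
\frac{\log R}{32\pi R}
\end{equation}
of its nodal length. Cammarota, Marinucci and Wigman \cite{CMW} established a logarithmic deficiency of this type on the hemisphere.

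On the square the known results look different. Cammarota, Klurman and Wigman \cite{CKW} found a deficiency governed by the multiplicity of the eigenvalue. Klurman and Sartori \cite{KS} showed that it is spread evenly over the square, down to any power above the Planck scale $1/k$. In this paper we show that both deficiencies are present on the square, and we find the exact scale at which one overtakes the other. We also remove the restriction to generic eigenvalues from the result of \cite{CKW}.

\subsection{The spectrum of the square and the main results}
Let $S$ be the set of positive integers which are sums of two squares. For $n\in S$ put
\[
\cE_n=\{\xi\in\Z^2:|\xi|^2=n\},\qquad N=N(n)=|\cE_n|,\qquad \hat\nu_n(4)=\frac1N\sum_{\xi\in\cE_n}\cos(4\arg\xi).
\]
Let $\cE_n^+$ consist of the $\xi\in\cE_n$ with $\xi_1,\xi_2>0$, and let $M=|\cE_n^+|$. Then $M=N/4$, except that $M=N/4-1$ if $n$ is a square; we always assume $M\ge1$. The \emph{boundary adapted Arithmetic Random Wave} with eigenvalue $\pi^2n$ is
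\begin{equation}\label{function}
f_n(x)=\frac{2}{\sqrt M}\sum_{\xi\in\cE_n^+}a_\xi\sin(\pi\xi_1x_1)\sin(\pi\xi_2x_2),\qquad x\in[0,1]^2,
\end{equation}
where the $a_\xi$ are independent standard real Gaussians. We write $\cL(f_n,B)$ for the length of $f_n^{-1}(0)\cap B$, and
\[
\cD_n(B)=\E[\cL(f_n,B)]\Big/\left(\vol(B)\frac{\pi\sqrt n}{2\sqrt2}\right)
\]
for its normalised expectation. Whether the sides of the square are counted in $\cL$ makes no difference to any statement below.

It is proved in \cite[Theorem 1.1]{CKW} that, for $B=[0,1]^2$ and along a sequence of density one in $S$,
\begin{equation}\label{twoterm}
\cD_n(B)=1-\frac{1+4\hat\nu_n(4)}{16N}+o\left(\frac1N\right),
\end{equation}
and it is conjectured there that no restriction on $n$ other than $N\to\infty$ is needed. Let $B(s,z)$ be the intersection of $[0,1]^2$ with the box of side $s\le1$ centred at $z\in[0,1]^2$. The main theorem of \cite{KS} asserts \eqref{twoterm} for $B=B(s,z)$, uniformly in $z$ and $s>n^{-1/2+\varepsilon}$, again along a sequence of density one.\footnote{In \cite{KS} the formula is printed without the factors $\pi$ and $4$. We use the constants of \cite{CKW}, which are recomputed in Appendix \ref{appendix}.}

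Our first result covers all scales above the Planck scale.

\begin{thm}\label{thm:generic}
There is a sequence $S^*\subset S$ of density one, along which $\hat\nu_n(4)\to0$ and $N=(\log n)^{(\log2)/2+o(1)}$, with the following property. Let $n\in S^*$, let $B\subset[0,1]^2$ be a rectangle with sides $s_1,s_2$, put $R_i=\pi s_i\sqrt n$, and suppose that $R=\min(R_1,R_2)\ge3$. Then
\begin{equation}\label{uniform}
\cD_n(B)=1-\frac1{16N}+O\left(\frac{\log R}{R}+\frac1{N(\log N)^{1/5}}\right).
\end{equation}
If $B=[0,s_1]\times[0,s_2]$, then
\begin{equation}\label{corner}
\cD_n(B)=1-\frac1{16N}-\frac{\log R_1}{32\pi R_1}-\frac{\log R_2}{32\pi R_2}+O\left(\frac{(\log R)^{7/8}}{R}+\frac1{N(\log N)^{1/5}}\right).
\end{equation}
\end{thm}

Taking $s_2=1$ in \eqref{corner} gives Berry's law \eqref{berry}, with his constant, whenever $R\to\infty$ and $R=o(N\log N)$. The theorem also determines the range of validity of \eqref{twoterm}.

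\begin{cor}\label{cor:threshold}
Let $s_n\in(0,1]$. The expansion \eqref{twoterm} holds along $S^*$ for $B=B(s,z)$, uniformly in $z\in[0,1]^2$ and $s_n\le s\le1$, if and only if
\[
\frac{s_n\sqrt n}{N\log N}\longrightarrow\infty .
\]
For fixed $\tau>0$ and $\pi s\sqrt n=\tau N\log N$ we have, along $S^*$,
\begin{equation}\label{transition}
\cD_n([0,s]^2)=1-\frac1{16N}\left(1+\frac1{\pi\tau}+o(1)\right).
\end{equation}
\end{cor}

Thus the factor $n^\varepsilon$ of \cite{KS} can be replaced by $(\log n)^{A}$ for every $A>(\log 2)/2=0.3465\ldots$. By \eqref{transition}, no choice of a density one sequence allows $A<(\log2)/2$. For comparison, the variance of the nodal length on the torus was studied at the scales $n^{-1/2+\varepsilon}$ by Benatar, Marinucci and Wigman \cite{BMW}. Sartori \cite{Sa} showed that it undergoes a transition at a logarithmic power above the Planck scale, with upper and lower bounds for the exponent.

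Our second result holds for every eigenvalue.

\begin{thm}\label{thm:all}
For every $n\in S$ and every rectangle $B\subset[0,1]^2$,
\[
\E[\cL(f_n,B)]=\frac{\pi\sqrt n}{2\sqrt2}\left(\vol(B)\Big(1-\frac{1+4\hat\nu_n(4)}{16N}\Big)+O\big(N^{-27/25}\big)\right).
\]
In particular, for $\varepsilon>0$, \eqref{twoterm} holds along every sequence with $N\to\infty$, uniformly for $B=B(s,z)$ with $s\ge N^{-1/25+\varepsilon}$.
\end{thm}

The case $B=[0,1]^2$ is the conjecture of \cite{CKW}. We do not claim that the exponents in Theorem \ref{thm:all} are optimal. However, the two theorems cannot be merged: even the range of \cite{KS} fails for some eigenvalues.

\begin{prop}\label{prop:counter}
There is a sequence of $n\in S$ with $N\to\infty$ and $\hat\nu_n(4)\to0$ along which
\[
\cD_n\big([0,n^{-1/8}]^2\big)=1-\frac{1+o(1)}{8N}.
\]
\end{prop}

The second assertion of the main theorem of \cite{KS}, on sequences with a prescribed limit of $\hat\nu_n(4)$, is extended to all scales in Remark \ref{rem:prescribed}.

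\subsection{Semi-correlations and the spacing of lattice points}\label{sec:NT}
For $d\in\Z$ let
\[
\rho_n(d)=\#\{(\xi,\xi')\in\cE_n^2:\xi_1-\xi_1'=d\}.
\]
Then $\sum_d\rho_n(d)^2$ is the number of \emph{semi-correlations} of length four, in the terminology of \cite{CKW}. It is trivially $O(N^3)$, and it is $O(N^2)$ for almost all $n$ by \cite[Theorem 1.3]{CKW}. Theorem \ref{thm:all} rests on a power saving for all $n$. We write $\tau(\cdot)$ for the divisor function.

\begin{thm}\label{thm:semi}
For every $n\in S$,
\begin{align}
\sum_{d\in\Z}\rho_n(d)^2&\ll N^{3-4/25},\label{energy}\\
\rho_n(d)&\ll\tau(|d|)\,N^{181/200}\qquad(d\ne0).\label{pointwise}
\end{align}
\end{thm}

For the usual correlations, in which both coordinates sum to zero, Bombieri and Bourgain \cite{BB} used the Szemer\'edi--Trotter theorem to get a power saving in length six for all $n$, and Xie and Zhang \cite{XZ} recently proved the optimal bound. Those estimates do not control a single coordinate. We prove \eqref{energy} by the incidence method of Elekes \cite{El} and of Elekes, Nathanson and Ruzsa \cite{ENR}, applied to rotations which involve only some of the prime factors of $n$. Whether the optimal bound $O(N^2)$ holds for all $n$ remains open.

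For Theorem \ref{thm:generic} we need information of another kind. In \cite{KS} small sums of coordinates are shown not to exist, but at our scales they do, and Berry's logarithm comes from the close pairs near the axes. Let $\theta_1,\dots,\theta_M\in(0,\pi/2)$ be the arguments of the points of $\cE_n^+$, and let $\mu=M^{-1}\sum_j\delta_{\theta_j}$. This measure is invariant under $\theta\mapsto\pi/2-\theta$. For a bounded function $w$ put
\[
T_w(t)=\int w(\theta)e^{2it\cos\theta}d\mu(\theta),\qquad
T_w^\infty(t)=\frac2\pi\int_0^{\pi/2}w(\theta)e^{2it\cos\theta}d\theta,\qquad D_w=T_w-T_w^\infty .
\]
If $w$ is the indicator of an interval we write the interval as the subscript. Set
\begin{equation}\label{parameters}
L=\log M,\qquad \delta=M^{-1}L^{-1/2},\qquad \eta_0=\exp(-L^{1/5}).
\end{equation}
We call $n$ \emph{regular} if it is not a square, $M$ exceeds a large absolute constant, and:
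\begin{itemize}
\item[(R1)] $|\mu([0,\theta])-2\theta/\pi|\le3M^{-1/4}$ for all $\theta\in[0,\pi/2]$;
\item[(R2)] $\cos\theta_j>\delta$ for all $j$, and there are at most $ML^{-1/5}$ pairs $j\ne l$ such that $\theta_j\ge\eta_0$ and $|\cos\theta_j-\cos\theta_l|\le\delta$;
\item[(R3)] $\displaystyle\int_{|t|\le M^{4/3}}|D_{[0,\pi/2]}(t)|^4dt\le1$;
\item[(R4)] $\displaystyle\int_{|t|\le M^{4/3}}|D_{[0,\eta_0)}(t)|^2\frac{dt}{M+|t|}\le\frac1{ML}$.
\end{itemize}

\begin{thm}\label{thm:regular}
The regular integers have density one in $S$.
\end{thm}

The proof compares the angles of the large Gaussian primes dividing $n$ with independent uniform variables. For this model and its earlier uses see \cite{EH,GW,Sa,KL}.

\subsection{Notation}
The constants implied by $\ll$ and $O(\cdot)$ are absolute. Rectangles have sides parallel to the axes, $\av{g}{\Pi}$ is the mean of $g$ over $\Pi$, and $|E|$ is the Hilbert--Schmidt norm of a matrix $E$. We identify $\Z^2$ with $\Z[i]$, and $\T=\R/\frac\pi2\Z$ with $[0,\pi/2)$. The number of prime factors of $m$ is $\omega(m)$ without multiplicity and $\Omega(m)$ with multiplicity. We put $S(X)=S\cap[1,X]$.

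\section{Proofs of the lattice point results}
\subsection{Preliminaries}
For a prime $p\equiv1\pmod4$ write $p=\varpi_p\overline{\varpi}_p$, where $\varphi_p=\arg\varpi_p\in(0,\pi/4)$. Let $n^+=\prod p^{e_p}$ be the part of $n\in S$ composed of such primes. There is a Gaussian integer $\gamma$ such that the points of $\cE_n$ are, without repetition,
\begin{equation}\label{factor}
i^a\gamma\prod_{p\mid n^+}\varpi_p^{\,k_p}\,\overline{\varpi}_p^{\,e_p-k_p},\qquad 0\le a\le3,\quad 0\le k_p\le e_p .
\end{equation}
In particular $N=4\tau(n^+)$. We use Landau's theorem $|S(X)|\sim cX/\sqrt{\log X}$, see \cite[Theorem 14.2]{FI}. We also use the standard fact that
\begin{equation}\label{normal}
N=(\log n)^{(\log2)/2+o(1)}
\end{equation}
along a sequence of density one in $S$; see for instance \cite[Section 2.3]{Sa}. Finally, we need the following two theorems.

\begin{lem}[Kubilius \cite{K}]\label{lem:kub}
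There is $c>0$ such that, uniformly for $0\le\varphi\le\pi/4$,
\[
\#\{p\le x:\ p\equiv1\ (\mathrm{mod}\ 4),\ \varphi_p\le\varphi\}=\frac{2\varphi}{\pi}\int_2^x\frac{dt}{\log t}+O\big(xe^{-c\sqrt{\log x}}\big).
\]
\end{lem}

\begin{lem}[Pach--Sharir \cite{PS}]\label{lem:PS}
Consider $P$ points and $C$ simple curves in the plane. Suppose that any two curves meet at most twice, and that any two points lie on at most two common curves. Then the number of incidences is $O((PC)^{2/3}+P+C)$.
\end{lem}

\subsection{Proof of Theorem \ref{thm:semi}}
\begin{proof}[Proof of \eqref{energy}]
Let $\sigma_j$ be the $j$-th elementary symmetric function of the exponents $e_p$. Choose $j$ so that $\kappa=\sigma_j4^{-j}$ is maximal, and write $\sigma=\sigma_j$. Let $\alpha=\log(5/4)/\log2>8/25$. The concave function $(1+e)^\alpha$ agrees with $1+e/4$ at $e=0$ and $e=1$, so it is at most $1+e/4$ for $e\ge1$. Therefore
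\[
\kappa\ge\frac{1}{1+\omega(n^+)}\prod_p\Big(1+\frac{e_p}4\Big)\ge\frac{(N/4)^\alpha}{1+\omega(n^+)}\gg N^{8/25}.
\]
Note also that $\kappa\le\sigma\le N$. Consider the set of rotations
\[
\mathcal R=\Big\{\prod_{p\mid n^+}(\varpi_p/\overline\varpi_p)^{l_p}:\ |l_p|\le e_p,\text{ and exactly $j$ of the $l_p$ are non-zero}\Big\}.
\]
By unique factorisation $|\mathcal R|=2^j\sigma$. Given $k_p\in[0,e_p]$, there are $e_p$ non-zero integers $l_p$ with $k_p-l_p\in[0,e_p]$. Hence, by \eqref{factor}, for every $\xi\in\cE_n$ there are $\sigma$ elements $b\in\mathcal R$ with $\xi/b\in\cE_n$.

Let $\mathcal X$ be the set of first coordinates of $\cE_n$, and let $r(d)$ count the pairs $u,u'\in\mathcal X$ with $u-u'=d$. Then $\rho_n(d)\le4r(d)$. For $1\le h\le N$ let $\mathcal A_h=\{d:r(d)\ge h\}$. Choose a compact interval in $[0,2\pi)$ containing the arguments of $\cE_n$. Consider the points $(\arg\zeta,u')$ with $\zeta\in\cE_n$, $u'\in\mathcal X$, and the graphs over this interval of the functions
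\[
\theta\mapsto\sqrt n\re(be^{i\theta})-d,\qquad b\in\mathcal R,\ d\in\mathcal A_h .
\]
Two graphs meet at most twice, since a line meets a circle at most twice. Suppose that a graph passes through two distinct points $(\arg\zeta,u')$ and $(\arg\tilde\zeta,\tilde u')$. Then $\zeta\ne\tilde\zeta$ and $\re(b(\zeta-\tilde\zeta))=u'-\tilde u'$. This leaves at most two values of $b$, and $b$ determines $d$. So Lemma \ref{lem:PS} applies.

Given $d=u-u'\in\mathcal A_h$, fix $\xi\in\cE_n$ with $\re\xi=u$. For each $b$ with $\xi/b\in\cE_n$, the point $(\arg(\xi/b),u')$ lies on the graph indexed by $(b,d)$. Distinct triples $(d,u',b)$ give distinct incidences, and thus
\[
|\mathcal A_h|h\sigma\ll\big(N^2\,2^j\sigma|\mathcal A_h|\big)^{2/3}+N^2+2^j\sigma|\mathcal A_h|.
\]
Put $h_0=C_0N/\sqrt\kappa$, with $C_0$ a large constant. As $2^j\sqrt\kappa=\sqrt\sigma\le N$, we have $h_0\ge C_02^j$. So for $h\ge h_0$ the last term can be absorbed in the left hand side, and
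\[
|\mathcal A_h|\ll\frac{N^4}{\kappa h^3}+\frac{N^2}{h\sigma}\ll\frac{N^4}{\kappa h^3}.
\]
Summing dyadically over $h\ge h_0$, and using $\sum_dr(d)\le N^2$ for the remaining $d$, we obtain
\[
\sum_dr(d)^2\ll h_0N^2+\frac{N^4}{\kappa h_0}\ll\frac{N^3}{\sqrt\kappa}\ll N^{3-4/25}.\qedhere
\]
\end{proof}

For \eqref{pointwise} we count the values of a quadratic polynomial which divide $4n$. Power savings in this problem, for a fixed polynomial, are known from the work of de la Bret\`eche \cite{dlB}. We give a short argument which is uniform in the polynomial.

\begin{lem}\label{lem:divisors}
For every integer $c\ge1$, the number of integers $x\ge0$ such that $(c,x)=1$ and $c^2+x^2\mid4n$ is $O(N^{181/200})$.
\end{lem}
\begin{proof}
Let $\mathcal Y$ be the set of these $x$, and let $q_x$ be the odd part of $c^2+x^2$. Then $c^2+x^2\in\{q_x,2q_x\}$, $q_x\mid n^+$ and $(q_x,c)=1$. If $m\mid q_x$ and $m\ge\sqrt{q_x}$, then $x<2m$ and $x^2\equiv-c^2\pmod m$. A given $m$ therefore arises from at most $2\cdot2^{\omega(m)}$ values of $x$, whence
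\[
\sum_{x\in\mathcal Y}\ \sum_{m\mid q_x,\ m\ge\sqrt{q_x}}2^{-\omega(m)}\le2\tau(n^+).
\]
At least half of the divisors of an integer $q$ are $\ge\sqrt q$, and $\sum_{m\mid q}2^{\omega(m)}=\tau(q^2)$. By the Cauchy--Schwarz inequality, the inner sum is at least $g(q_x)/4$, where $g(q)=\tau(q)^2/\tau(q^2)$. Thus $\sum_xg(q_x)\le8\tau(n^+)$.

On the other hand, each divisor of $n^+$ equals $q_x$ for at most two $x$, so
\[
\sum_{x\in\mathcal Y}\frac1{g(q_x)}\le2\prod_{p\mid n^+}\sum_{l=0}^{e_p}\frac{2l+1}{(l+1)^2}\le2\prod_{p\mid n^+}(e_p+1)^{0.81}=2\tau(n^+)^{0.81}.
\]
The bound for the sum over $l$ is checked directly for $e_p=1,2$. It then follows by induction, since $2/(e+1)\le0.81(e+1)^{-0.19}$ for $e\ge3$. A second application of Cauchy--Schwarz gives $|\mathcal Y|^2\le16\tau(n^+)^{1.81}$.
\end{proof}

\begin{proof}[Proof of \eqref{pointwise}]
We may take $d>0$. If $\xi_1-\xi_1'=d$, write $\xi-\xi'=h(c,x)$ with $hc=d$, $c\ge1$ and $(c,x)=1$. The vector $\xi+\xi'$ is orthogonal to $(c,x)$, so it equals $t(-x,c)$ for some $t\in\Z$. Hence
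\[
4n=|\xi-\xi'|^2+|\xi+\xi'|^2=(c^2+x^2)(h^2+t^2).
\]
Given $c\mid d$ and $x$, this determines $t$ up to sign, and so at most two pairs $(\xi,\xi')$. Now apply Lemma \ref{lem:divisors}.
\end{proof}

\subsection{A random model}
Let $M=2^rM_0$ with $M_0\le\exp(L^{1/10})$, and let $\vartheta_1,\dots,\vartheta_{M_0}\in\T$ be at mutual distances at least $M^{-1/2}$. Let $\phi_1,\dots,\phi_r$ be independent and uniform on $\T$, and let $\Theta_1,\dots,\Theta_M$ be the random points
\begin{equation}\label{model}
\vartheta_a+\epsilon_1\phi_1+\dots+\epsilon_r\phi_r,\qquad 1\le a\le M_0,\quad\epsilon\in\{\pm1\}^r .
\end{equation}

\begin{lem}\label{lem:model}
With probability $1-o(1)$ as $M\to\infty$, uniformly in the data above, every family $\theta_1,\dots,\theta_M\in\T$ with $\dist(\theta_j,\Theta_j)\le M^{-10}$ satisfies \textup{(R1)--(R4)}.
\end{lem}
\begin{proof}
Each $\Theta_j$ is uniform. Testing against characters shows that $\Theta_j$ is independent of a collection of other points whenever its sign vector $\epsilon$ is not in the rational span of theirs. Let $h$ be a bounded function on $\T$ with mean zero, and $Z_h=M^{-1}\sum_jh(\Theta_j)$. We claim that
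\begin{equation}\label{moments}
\E|Z_h|^2\le2^{1-r}\|h\|_2^2,\qquad \E|Z_h|^4\ll(3/8)^r\|h\|_\infty^4 ,
\end{equation}
where the norms refer to the uniform probability measure. In the second moment only the pairs with $\epsilon'=\pm\epsilon$ contribute, which gives the first bound. In the fourth moment, a quadruple contributes only if each of its sign vectors $\epsilon^1,\dots,\epsilon^4$ is in the span of the other three. There is then a relation $\sum_ik_i\epsilon^i=0$ with all $k_i\ne0$. By Sperner's theorem, the set $\{v\in\{\pm1\}^4:\sum_ik_iv_i=0\}$ has at most $6$ elements, and it contains $(\epsilon^1_\nu,\dots,\epsilon^4_\nu)$ for every $\nu\le r$. There are $O(1)$ such sets, so the proportion of contributing quadruples is $O((6/16)^r)$. This proves \eqref{moments}.

We now list some events of probability $1-o(1)$, recalling that $2^r=M^{1-o(1)}$. Here $\mu$ and $D_w$ are formed with the $\Theta_j$.

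(i) No $\Theta_j$ is within $4\delta$ of $0\in\T$ or within $M^{-10}$ of $\eta_0$. Indeed $M\delta\to0$.

(ii) (R1) holds with $2$ in place of $3$. Apply Chebyshev's inequality, with deviation $M^{-1/4}$, at $\lceil M^{1/4}\rceil$ equally spaced values of $\theta$. The total probability of failure is $O(M^{3/4}2^{-r})$.

(iii) (R3) and (R4) hold with their right hand sides halved. By \eqref{moments}, the first integral has expectation $O(M^{4/3}(3/8)^r)=o(1)$, because $\log(8/3)/\log2>4/3$. The second has expectation $O(2^{-r}\eta_0L)=O(M_0\eta_0L/M)=o(1/(ML))$.

(iv) There are at most $ML^{-1/5}$ pairs $j\ne l$ with $\Theta_j\ge\eta_0/2$ and $|\cos\Theta_j-\cos\Theta_l|\le2\delta$. To see this, use the inequality $|\cos\theta-\cos\theta'|\gg\theta|\theta-\theta'|$ on $[0,\pi/2]$, and let $\epsilon,\epsilon'$ be the sign vectors of the pair. If $\epsilon'\ne\pm\epsilon$, the two points are independent, and the probability that the pair is counted is
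\[
\ll\int_{\eta_0/2}^{\pi/2}\frac{\delta}{\theta}\,d\theta\ll\delta L^{1/5}.
\]
Every counted pair satisfies $|\Theta_j-\Theta_l|\ll\delta/\eta_0=M^{-1+o(1)}$. For $\epsilon'=\epsilon$ this is excluded by the separation of the $\vartheta_a$. For $\epsilon'=-\epsilon$ the sum $\Theta_j+\Theta_l\in\T$ is deterministic, so the probability is $O(\delta/\eta_0)$. The expected number of pairs is therefore
\[
\ll M^2\delta L^{1/5}+MM_0\delta/\eta_0\ll ML^{-3/10},
\]
and Markov's inequality applies.

By (i), moving each point by at most $M^{-10}$ does not take it across $0$ or $\eta_0$. The functions in (R3) and (R4) then change by $O(M^{-8})$ for $|t|\le M^{4/3}$. Hence (i)--(iv) imply the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:regular}}
Let $X$ be large, $\ell=\log\log X$ and $Y=\exp(\ell^3)$. Write $n=n_0n_1$, where $n_1$ is the part of $n^+$ composed of primes exceeding $Y$, and let $M_0=N(n_0)/4$. The arguments of $\cE_{n_0}$ give $M_0$ distinct points $\vartheta_a\in\T$. We first show that all but $o(|S(X)|)$ integers $n\in S(X)$ have the following properties:
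\begin{itemize}
\item[(a)] $n_1$ is square-free and $(\log X)^{1/3}\le N/4\le\log X$;
\item[(b)] $M_0\le\exp(\ell^{1/11})$;
\item[(c)] the $\vartheta_a$ are at mutual distances at least $\beta=(\log X)^{-1/6}$.
\end{itemize}
Property (a) follows from \eqref{normal} and $\sum_{p>Y}X/p^2\ll X/Y$. If $d\le\sqrt X$ is composed of primes $\equiv1\pmod 4$, then Landau's theorem gives
\begin{equation}\label{multiples}
\#\{n\in S(X):d\mid n\}=|S(X/d)|\ll|S(X)|/d.
\end{equation}
We sum this over the powers of primes $p\le Y$, using the trivial bound $X/d$ for powers exceeding $\sqrt X$. It follows that the means of $\Omega(n_0^+)$ and of $\log n_0^+$ over $S(X)$ are $O(\log\ell)$ and $O(\ell^3)$. So almost always $\Omega(n_0^+)\le\ell^{1/11}$, which gives (b), and $n_0^+\le\exp(\ell^4)$.

By \eqref{factor}, a difference of two distinct $\vartheta_a$ equals $2\arg u$ in $\T$, for a Gaussian integer $u$ with $|u|^2\mid n_0^+$ and $\arg u\notin\frac\pi4\Z$. If (c) fails, then $0<\dist(\arg u,\frac\pi4\Z)<\beta/2$ for one such $u$. In that case an associate of $u$ or of $(1+i)u$ has the form $a+ib$ with $1\le|b|\le\beta a$. There are thus $O(\beta t^2)$ such $u$ with $|u|\le t$. By \eqref{multiples}, the proportion of $n\in S(X)$ divisible by one of the corresponding norms $|u|^2\le\exp(\ell^4)$ is $O(\beta\ell^4)=o(1)$. This proves (c).

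Partition $(Y,\infty)$ into consecutive intervals of the form $(x,(1+\ell^{-2})x]$. A \emph{class} is specified by $n_0$ and a multiset of $r$ of these intervals. It consists of all products $n_0p_1\cdots p_r$ of $n_0$ with distinct primes $p_\nu\equiv1\pmod4$ taken from the given intervals. The classes are disjoint, and (a)--(c) are properties of a class. If they hold, then $1\le r\ll\ell$, the members of the class are not squares, and $M=2^rM_0$. Moreover $M_0\le\exp(L^{1/10})$ and $\beta\ge M^{-1/2}$. If such a class meets $[1,X]$, it lies in $[1,2X]$. As $|S(2X)|\ll|S(X)|$, it suffices to show that a proportion $1-o(1)$ of each such class is regular.

Choose $p_1,\dots,p_r$ independently and uniformly among the primes $\equiv1\pmod 4$ of their intervals. They are distinct with probability $1-o(1)$, and conditionally on this their product with $n_0$ is uniform in the class. By Lemma \ref{lem:kub}, the distribution function of $\varphi_{p_\nu}$ differs from that of the uniform law on $(0,\pi/4)$ by
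\[
\ll\sup_{x\ge Y}\ell^2(\log x)e^{-c\sqrt{\log x}}\ll(\log X)^{-12}\le M^{-12}.
\]
Couple the two laws through their quantile functions, and multiply both variables by the same random sign, independently for each $\nu$. This gives independent uniform variables $\phi_\nu\in\T$ within $O(M^{-12})$ of $\pm\varphi_{p_\nu}$. By \eqref{factor}, the angles $\theta_j$ of $n$ are the points $\vartheta_a+\sum_\nu\epsilon_\nu\varphi_{p_\nu}\in\T$, and this family is unchanged by the signs. They are therefore within $M^{-10}$ of the points \eqref{model}, and Lemma \ref{lem:model} completes the proof. \qed

\section{The expectation in shrinking sets}
\subsection{The Kac--Rice density}
In this section $n\in S$ is arbitrary. Put $k=\pi\sqrt n$ and $F(y)=f_n(y/k)$, defined on all of $\R^2$ by \eqref{function}. Then
\begin{equation}\label{scaling}
\cD_n(B)=2\sqrt2\,\E[\cL(F,kB)]/\vol(kB).
\end{equation}
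Let $I+E(y)$ be the covariance matrix of $(F,\sqrt2\partial_1F,\sqrt2\partial_2F)$ at $y$, and let $v(y)=\Var F(y)$. Thus
\begin{equation}\label{variance}
v(y)=\int\psi_\theta(y)^2d\mu(\theta),\qquad\psi_\theta(y)=2\sin(y_1\cos\theta)\sin(y_2\sin\theta).
\end{equation}
If $I+E(y)$ is positive definite on a closed rectangle, then the Kac--Rice formula \cite[Theorem 6.8 and Proposition 6.12]{AW} gives, for its Borel subsets $A$,
\begin{equation}\label{KR}
\E[\cL(F,A)]=\int_AK(y)\,dy,\qquad K(y)=\frac{\E\big[\,|\nabla F(y)|\ \big|\ F(y)=0\big]}{\sqrt{2\pi v(y)}} .
\end{equation}
The next lemma collects the local computations, which go back to \cite{B2,CKW}. It is proved in Appendix \ref{appendix}. For a quadratic form $P_2$ we write $P_2(\cdot,\cdot)$ for the associated symmetric complex bilinear form.

\begin{lem}\label{lem:local}
There are a linear form $P_1$ and a quadratic form $P_2$, independent of $n$, such that
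\begin{equation}\label{taylor}
2\sqrt2K=1+P_1(E)+P_2(E)+O(|E|^3)\qquad\text{whenever }|E|\le1/2 .
\end{equation}
Moreover, with $\alpha=2y_1\cos\theta$ and $\beta=2y_2\sin\theta$,
\begin{align}
E(y)&=\sum_{\sigma\in\{-1,0,1\}^2\setminus\{0\}}\int W_\sigma(\theta)e^{i(\sigma_1\alpha+\sigma_2\beta)}d\mu(\theta),\label{fourier}\\
P_1(E(y))&=\int\big(\cos^2\theta\cos\alpha+\sin^2\theta\cos\beta-\cos\alpha\cos\beta\big)d\mu(\theta).\label{linear}
\end{align}
Here the $W_\sigma=\overline{W_{-\sigma}}$ are smooth matrix valued functions, independent of $n$, and
\begin{gather}
\sum_\sigma P_2(W_\sigma,\overline{W_\sigma})=-\frac{1+4\cos4\theta}{64},\label{diagonal}\\
2P_2(W_{(1,0)},\overline{W_{(1,0)}})=2P_2(W_{(0,1)},\overline{W_{(0,1)}})=-\frac{\cos4\theta}{32}.\label{side}
\end{gather}
\end{lem}

In particular $E$ and its first derivatives are $O(1)$.

\subsection{The singular set}
Call a closed rectangle with sides in $[1/2,1]$ a \emph{cell}, and call it \emph{singular} if $|E|\ge1/2$ at one of its points. In \cite{CKW,KS} a deterministic bound is used on the singular set, at the cost of a power of $N$, and this is why long semi-correlations are needed there. Applying Jensen's formula in expectation avoids the loss.

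\begin{lem}\label{lem:jensen}
For every cell $q$ we have $\E[\cL(F,q)]\ll\int_q\log(8/v)$. If $\mu([\pi/6,\pi/3])\ge1/4$, then $\int_q\log(8/v)\ll1$.
\end{lem}
\begin{proof}
Almost surely the nodal set is that of a non-zero real analytic function, so it is rectifiable. For $y\in q$, let $Z_1(y)$ and $Z_2(y)$ be the numbers of zeros of $F$ on the horizontal and vertical segments of $q$ through $y$. The length of a rectifiable set is at most the sum of the lengths of its two coordinate projections, counted with multiplicity. Hence $\cL(F,q)\le2\int_q(Z_1+Z_2)\,dy$.

If $v(y)>0$, Jensen's formula for the entire function $g(z)=F(y_1+z,y_2)$ gives
\[
Z_1(y)\log2\le\frac1{2\pi}\int_0^{2\pi}\log|g(2e^{it})|\,dt-\log|g(0)|.
\]
On $|z|=2$ we have $\E|g(z)|^2\le4e^4$, so $\E\log|g(z)|$ is bounded above. Also $\E\log|g(0)|=\frac12\log v(y)+O(1)$. Since $v\le4$, it follows that $\E Z_1(y)\ll\log(8/v(y))$. The same holds for $Z_2$, and $v>0$ almost everywhere. This proves the first claim.

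Let $\mu'$ be the normalised restriction of $\mu$ to $[\pi/6,\pi/3]$. By \eqref{variance} and the inequality of the means, $\log(4v)\ge\int\log\psi_\theta^2\,d\mu'$. For these $\theta$ both $\cos\theta$ and $\sin\theta$ lie in $[1/2,1]$, so $\int_q|\log\psi_\theta^2|\ll1$. The second claim follows.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $\Pi$ be a rectangle with sides at least $1$. There is a set $\Pi_{\rm sing}\subset\Pi$ with $\vol(\Pi_{\rm sing})\ll\int_\Pi|E|^4$ such that, for every rectangle $A\subset\Pi$,
\[
2\sqrt2\,\E[\cL(F,A)]=\int_A\big(1+P_1(E)+P_2(E)\big)+O\left(\int_\Pi|E|^3+\int_{\Pi_{\rm sing}}\log\frac8v\right).
\]
If $\mu([\pi/6,\pi/3])\ge1/4$, the error term is $O(\int_\Pi|E|^3)$.
\end{prop}
\begin{proof}
Tile $\Pi$ by cells and let $\Pi_{\rm sing}$ be the union of the singular ones. As $E$ is Lipschitz, $\int_q|E|^4\gg1$ for each singular cell $q$. So there are $O(\int_\Pi|E|^4)$ of them. On the other cells we use \eqref{KR} and \eqref{taylor}. On a singular cell $q$, both the expected length and the integral of $|1+P_1(E)+P_2(E)|$ are $O(\int_q\log(8/v))$, by Lemma \ref{lem:jensen} and because $\log(8/v)\ge\log2$. The last assertion follows from the second part of Lemma \ref{lem:jensen} and $|E|^4\ll|E|^3$.
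\end{proof}

Nodal lines common to all the eigenfunctions, such as the sides of the square, lie in singular cells and are included in this estimate.

\section{Proof of Theorem \ref{thm:generic}}
Throughout this section $n$ is regular, so that $N=4M$.

\subsection{Mean values on intervals}
We use the majorant principle, see \cite[Chapter 7]{Mo}: if $|w|\le w^*$, $J$ is an interval of length $R$ and $m\in\{1,2\}$, then
\begin{equation}\label{majorant}
\int_J|T_w|^{2m}\le2\int_{-R}^R|T_{w^*}|^{2m}.
\end{equation}
Indeed, one majorises $\one_J$ by a translate of $2(1-|t|/R)_+$ and expands the power. The Fourier transform of $(1-|t|/R)_+$ is non-negative, which gives \eqref{majorant}.

For $R\ge3$ define
\[
\eta(R)=\exp\big(-(\log R)^{1/5}\big)\quad\text{if }R\le M^{1/10},\qquad \eta(R)=\eta_0\quad\text{if }R>M^{1/10}.
\]
In both cases $\eta(R)<\pi/4$ and $1\le\log(1/\eta(R))\ll(\log R)^{1/5}$.

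\begin{lem}\label{lem:means}
Let $J\subset\R$ be an interval of length $R\ge3$, let $\eta=\eta(R)$ and $|w|\le1$. Then
\begin{align}
\av{|T_{w\one_{[0,\eta)}}|^2}{J}&\ll\frac{\log R}R+\frac1{ML},\label{near}\\
\av{|T_{w\one_{[\eta,\pi/2]}}|^2}{J}&\ll\frac{\sqrt{\log R}}R+\frac1M,\label{far}\\
\av{|T_w|^4}{J}&\ll\frac1R+\frac1{M^{4/3}},\label{fourth}\\
\av{|T_{[0,\eta)}|^2}{[0,R]}&=\frac{\log R}{\pi R}+O\left(\frac{\sqrt{\log R}}R+\frac1{M\sqrt L}\right).\label{logterm}
\end{align}
\end{lem}
\begin{proof}
For $t\ge1$, stationary phase, the first derivative test and the trivial bound give respectively
\[
T^\infty_{[0,\pi/2]}(t)=\frac{e^{i(2t-\pi/4)}}{\sqrt{\pi t}}+O\Big(\frac1t\Big),\qquad T^\infty_{[\eta,\pi/2]}(t)\ll\frac1{\eta t},\qquad|T^\infty_{[0,\eta)}(t)|\le\eta .
\]
Negative $t$ are covered by conjugation. We use the third estimate for $t\le\eta^{-2}$ and the second for $t>\eta^{-2}$, each together with the first. This yields
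\begin{equation}\label{continuous}
\int_0^R|T^\infty_{[0,\eta)}|^2=\frac{\log R}\pi+O\Big(\log\frac1\eta\Big),\qquad\int_\R|T^\infty_{[\eta,\pi/2]}|^2\ll\log\frac1\eta .
\end{equation}
Also $\int_\R|T^\infty_{[0,\pi/2]}|^4\ll1$. With (R3) and \eqref{majorant} this gives \eqref{fourth} for $R\le M^{4/3}$, and longer intervals can be covered by intervals of length $M^{4/3}$.

Suppose that $R\le M^{1/10}$. If $w$ is the indicator of an interval, then (R1) and integration by parts give $D_w(t)\ll(1+|t|)M^{-1/4}$. Thus $\int_{-R}^R|D_w|^2\ll1$. Now \eqref{near}, \eqref{far} and \eqref{logterm} follow from \eqref{continuous}, \eqref{majorant} and Cauchy--Schwarz.

Suppose that $M^{1/10}<R\le M^{4/3}$, so that $\log R\asymp L$. By (R4),
\[
\int_{-R}^R|D_{[0,\eta)}|^2\le\frac{1+R/M}{L}.
\]
This gives \eqref{near} as before. It also gives \eqref{logterm}, because the cross term between $T^\infty_{[0,\eta)}$ and $D_{[0,\eta)}$ is $\ll(1+R/M)^{1/2}\ll\sqrt L+R/(M\sqrt L)$. For $R>M^{4/3}$, a covering argument shows that the left hand side of \eqref{near} is $O(1/(ML))$. As $\log R/R\ll1/(ML)$ in this range, \eqref{logterm} holds too.

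It remains to prove \eqref{far} for $R>M^{1/10}$. The indicator of an interval of length $1/\delta$ has a non-negative majorant with integral $O(1/\delta)$ and Fourier transform supported in $[-\delta,\delta]$. So the integral of $|T_{w\one_{[\eta_0,\pi/2]}}|^2$ over such an interval is
\[
\ll\frac1{\delta M^2}\,\#\{(j,l):\theta_j,\theta_l\ge\eta_0,\ |\cos\theta_j-\cos\theta_l|\le\delta\}\ll\frac1{\delta M},
\]
by (R2). Covering $J$ by at most $1+R\delta$ such intervals, we bound the integral over $J$ by $O(\sqrt L+R/M)$, as required.
\end{proof}

\subsection{The quadratic term}
Let $\Pi$ be any rectangle in $\R^2$ with sides $R_1,R_2$, and let $R=\min(R_1,R_2)\ge3$. Put $\eta_i=\eta(R_i)$ and
\[
\Upsilon=\frac{(\log R)^{7/8}}R+\frac1{ML^{1/5}} .
\]
We isolate in \eqref{fourier} the waves which meet a side almost perpendicularly. Let $U_1(y_1)$ be the part with $\sigma=(\pm1,0)$ and $\theta<\eta_1$. Let $U_2(y_2)$ be the part with $\sigma=(0,\pm1)$ and $\theta>\pi/2-\eta_2$. Put $U=U_1+U_2$ and $V=E-U$. Then
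\begin{equation}\label{UV}
\av{|U|^2}{\Pi}\ll\frac{\log R}R+\frac1{ML},\quad\ \av{|V|^2}{\Pi}\ll\frac{\sqrt{\log R}}R+\frac1M,\quad\ \av{|E|^4}{\Pi}\ll\frac1R+\frac1{M^{4/3}} .
\end{equation}
For the terms depending on one variable this is Lemma \ref{lem:means}, which applies to $y_2$ as well by the symmetry of $\mu$. For $\sigma=(\pm1,\pm1)$ we split the integral at $\theta=\pi/4$. In the part $\theta\ge\pi/4$ we fix $y_2$, absorb $e^{\pm i\beta}$ in the weight $w$, and apply \eqref{far} and \eqref{fourth} in $y_1$. In the other part we exchange the two variables.

\begin{lem}\label{lem:bulk}
We have $\displaystyle\av{P_2(E)}{\Pi}=-\frac1{16N}+\av{P_2(U)}{\Pi}+O(\Upsilon)$.
\end{lem}
\begin{proof}
Let $H=P_2(E)-P_2(U)=P_2(V,V+2U)$. If $R\le ML^{3/4}$, then $1/M\ll(\log R)^{3/4}/R$. In this case \eqref{UV} and Cauchy--Schwarz give $\av{|H|}{\Pi}\ll(\log R)^{7/8}/R$, and $1/N\ll\Upsilon$, so we are done.

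Let $R>ML^{3/4}$. Then $\eta_1=\eta_2=\eta(1/\delta)=\eta_0$, so \eqref{UV} applies, with the same functions $U$ and $V$, to every square of side $1/\delta=M\sqrt L$. The mean of $|H|$ over any such square is therefore $O(L^{1/4}/M)$. Fix a Schwartz function $\chi_0$ with integral $1$ and Fourier transform supported in $[-1,1]^2$, and let $\chi=\one_\Pi*\delta^2\chi_0(\delta\,\cdot)$. Then $|\chi-\one_\Pi|\ll(1+\delta\dist(\cdot,\partial\Pi))^{-3}$. Summing over a grid of squares of side $1/\delta$, we get
\[
\frac1{\vol(\Pi)}\int|\chi-\one_\Pi|\,|H|\ll\frac{R_1+R_2}{\delta R_1R_2}\cdot\frac{L^{1/4}}M\ll\frac{L^{3/4}}R\ll\Upsilon .
\]

Now expand $\int\chi H$ as a sum over pairs of frequencies
\[
\lambda=2(\sigma_1\cos\theta_j,\sigma_2\sin\theta_j),\qquad\lambda'=2(\sigma_1'\cos\theta_l,\sigma_2'\sin\theta_l),
\]
with $\lambda$ occurring in $V$. The term indexed by $(\lambda,\lambda')$ is a coefficient of size $O(M^{-2})$ times $\int\chi(y)e^{i(\lambda-\lambda')\cdot y}dy$. This integral is $O(\vol(\Pi))$. It equals $\vol(\Pi)$ if $\lambda=\lambda'$, and it vanishes unless $\|\lambda-\lambda'\|_\infty\le\delta$.

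By (R2) and symmetry all $\cos\theta_j$ and $\sin\theta_j$ exceed $\delta$, so the last condition forces $\sigma=\sigma'$. As $\lambda$ occurs in $V$, either $\sigma_1\ne0$ and $\theta_j\ge\eta_0$, or $\sigma_2\ne0$ and $\theta_j\le\pi/2-\eta_0$. By (R2) and symmetry again, there are $O(ML^{-1/5})$ non-vanishing terms with $j\ne l$. The terms with $j=l$ are evaluated by \eqref{diagonal}. Altogether
\[
\frac1{\vol(\Pi)}\int\chi H=-\frac{1+4\hat\nu_n(4)}{64M}+O\left(\frac{\mu([0,\eta_0))}M+\frac1{ML^{1/5}}\right).
\]
Finally, (R1) gives $\hat\nu_n(4)\ll M^{-1/4}$ and $\mu([0,\eta_0))\ll\eta_0+M^{-1/4}\ll L^{-1/5}$.
\end{proof}

\begin{lem}\label{lem:boundary}
If $\Pi=[0,R_1]\times[0,R_2]$, then
\[
\av{P_2(U)}{\Pi}=-\frac{\log R_1}{32\pi R_1}-\frac{\log R_2}{32\pi R_2}+O(\Upsilon).
\]
\end{lem}
\begin{proof}
The frequencies of $U_i$ have modulus at least $1$, so $\av{U_i}{[0,R_i]}\ll1/R_i$. The mean of $P_2(U_1,U_2)$ is thus $O(R^{-2})$, and by symmetry it suffices to treat $P_2(U_1)$.

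Let $W=W_{(1,0)}(0)$ and $T=T_{[0,\eta_1)}$. Since $W_{(1,0)}(\theta)-W\ll\eta_1$ for $\theta<\eta_1$, \eqref{near} and Cauchy--Schwarz allow us to replace $U_1$ by $WT+\overline{WT}$. The cost is
\[
\ll\eta_1\Big(\frac{\log R_1}{R_1}+\frac1{ML}\Big)\ll\frac1{R_1}+\frac1{ML},
\]
where we used that $\eta_1\log R_1\ll1$ for $R_1\le M^{4/3}$. By \eqref{side},
\[
P_2(WT+\overline{WT})=-\frac{|T|^2}{32}+2\re\big(P_2(W,W)T^2\big).
\]
The frequencies of $T^2$ are at least $1$, and its coefficients are non-negative with sum at most $1$. So its mean over $[0,R_1]$ is $O(1/R_1)$. The lemma now follows from \eqref{logterm}.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $S^*$ consist of the regular integers in a density one sequence satisfying \eqref{normal}. It has density one by Theorem \ref{thm:regular}, and $\hat\nu_n(4)\to0$ by (R1). Let $\Pi=kB$, which has sides $R_1,R_2$. By (R1) we have $\mu([\pi/6,\pi/3])\ge1/4$, so \eqref{scaling} and Proposition \ref{prop:reduction} give
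\[
\cD_n(B)=1+\av{P_1(E)}{\Pi}+\av{P_2(E)}{\Pi}+O\big(\av{|E|^3}{\Pi}\big).
\]
The mean of $\cos\alpha$ over $\Pi$ is $O(1/(R\cos\theta))$, and that of $\cos\beta$ is $O(1/(R\sin\theta))$. Since $\max(\cos\theta,\sin\theta)\gg1$, \eqref{linear} gives $\av{P_1(E)}{\Pi}\ll1/R$. By \eqref{UV} and Cauchy--Schwarz,
\[
\av{|E|^3}{\Pi}\ll\Big(\frac{\log R}R+\frac1M\Big)^{1/2}\Big(\frac1R+\frac1{M^{4/3}}\Big)^{1/2}.
\]
For $R\le M$ this is $O(\sqrt{\log R}/R)$, and for $R>M^{4/3}$ it is $O(M^{-7/6})$. In between it is
\[
\ll\frac{\sqrt L}R+\frac1{\sqrt{MR}}\ll\frac{\sqrt L}R+\frac1{M\sqrt L}.
\]
In all cases it is $O(\Upsilon)$. By Lemma \ref{lem:bulk}, then,
\[
\cD_n(B)=1-\frac1{16N}+\av{P_2(U)}{\Pi}+O(\Upsilon).
\]
The first bound in \eqref{UV} gives \eqref{uniform}, and Lemma \ref{lem:boundary} gives \eqref{corner}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
The sides of $B(s,z)$ lie between $s/2$ and $s$. If $R/(N\log N)\to\infty$, then $\log R/R=o(1/N)$, so \eqref{uniform} gives \eqref{twoterm}. If $R=\tau N\log N$, then $\log R/R\sim1/(\tau N)$, so \eqref{corner} gives \eqref{transition}. Finally, suppose that $s_n\sqrt n\le CN\log N$ along a subsequence. For $\tau=\pi C$, the square $[0,s]^2=B(2s,0)$ in \eqref{transition} is then admissible, and \eqref{twoterm} fails for it.
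\end{proof}

\section{Proof of Theorem \ref{thm:all} and Proposition \ref{prop:counter}}
\begin{proof}[Proof of Theorem \ref{thm:all}]
We return to the variable $x=y/k\in[0,1]^2$ and regard $E$ and $v$ as functions of $x$. Note that $M\asymp N$. Formula \eqref{fourier} becomes
\[
E=\frac1M\sum_\lambda W_\lambda e^{2\pi i\lambda\cdot x},\qquad\lambda=(\sigma_1\xi_1,\sigma_2\xi_2),\quad\xi\in\cE_n^+,\quad\sigma\ne0,
\]
with $W_\lambda\ll1$. These $8M$ frequencies are distinct, so $\int_{[0,1]^2}|E|^2\ll1/N$. To bound the fourth moment, treat each $\sigma$ separately and integrate first in a variable $x_i$ with $\sigma_i\ne0$. By \eqref{energy} and Cauchy--Schwarz,
\begin{equation}\label{third}
\int_{[0,1]^2}|E|^4\ll N^{-4}\sum_d\rho_n(d)^2\ll N^{-29/25},\qquad\int_{[0,1]^2}|E|^3\ll N^{-27/25}.
\end{equation}

By \eqref{variance} and the inequality of the means,
\[
0<\log\frac8v\le\frac1M\sum_{\xi\in\cE_n^+}\log\frac{2}{\sin^2(\pi\xi_1x_1)\sin^2(\pi\xi_2x_2)} .
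\]
The $L^{20}([0,1]^2)$ norm of each summand is finite and independent of $\xi$. Thus $\|\log(8/v)\|_{20}\ll1$. By H\"older's inequality, the integral of $\log(8/v)$ over a set of measure $O(N^{-29/25})$ is $O(N^{-11/10})$. Proposition \ref{prop:reduction}, with $\Pi=[0,k]^2$ and $A=kB$, now gives
\[
\frac{2\sqrt2}{k}\,\E[\cL(f_n,B)]=\int_B\big(1+P_1(E)+P_2(E)\big)dx+O(N^{-27/25}).
\]
By \eqref{linear} and the divisor bound, $\int_BP_1(E)\,dx\ll n^{-1/2}\ll N^{-2}$.

Expand $\int_BP_2(E)\,dx$ as a sum over pairs $\lambda,\lambda'$. By \eqref{diagonal}, the terms with $\lambda=\lambda'$ contribute
\begin{equation}\label{mainterm}
-\frac{\vol(B)}{64M}\int(1+4\cos4\theta)\,d\mu=-\vol(B)\frac{1+4\hat\nu_n(4)}{16N}+O(N^{-2}),
\end{equation}
where the error occurs only if $n$ is a square. The other terms contribute
\[
\ll\frac1{N^2}\sum_{\lambda\ne\lambda'}\frac1{(1+|\lambda_1-\lambda_1'|)(1+|\lambda_2-\lambda_2'|)} .
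\]
By symmetry we may restrict the sum to $\lambda_1\ne\lambda_1'$. Each non-zero integer is the first coordinate of at most three frequencies. The pairs with $\lambda_1\lambda_1'\ne0$ therefore give
\[
\ll\sum_{d\ne0}\frac{\rho_n(d)}{|d|}\ll N^{181/200}\sum_{1\le d\le N^2}\frac{\tau(d)}d+1\ll N^{0.91},
\]
by \eqref{pointwise} and $\sum_d\rho_n(d)=N^2$. If, say, $\lambda_1'=0$, then $\lambda_2'$ runs over $2M$ distinct integers. The sum over $\lambda'$ is then $O(|\lambda_1|^{-1}\log N)$, and summing over $\lambda$ gives $O(\log^2N)$. Hence the terms with $\lambda\ne\lambda'$ contribute $O(N^{-1.09})$, which proves the formula. The last assertion follows from $\vol(B(s,z))\ge s^2/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Harman and Lewis \cite{HL} proved that there are infinitely many primes $p=a^2+b^2$ with $0<b<p^{0.119}$. For these primes $\varphi_p\ll p^{-0.381}$. Fix $m\in S^*$, with angles $\theta_j$, and let $n=mp$, where $p\to\infty$ through such primes. For large $p$ we have $N(n)=2N(m)$, and the angles of $n$ are $\theta_j\pm\varphi_p$. In particular $\hat\nu_n(4)\to\hat\nu_m(4)$. By (R1) for $m$, at least a quarter of these angles lie in $[\pi/6,\pi/3]$.

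In the variable $y$, the square $[0,n^{-1/8}]^2$ becomes $\Pi=[0,\pi n^{3/8}]^2$. Since $n^{3/8}\varphi_p\to0$, \eqref{fourier} shows that the matrices $E_n$ and $E_m$ attached to $n$ and $m$ satisfy $\sup_\Pi|E_n-E_m|\to0$. By Proposition \ref{prop:reduction},
\[
\cD_n\big([0,n^{-1/8}]^2\big)=1+\av{P_1(E_m)+P_2(E_m)}{\Pi}+O\big(\av{|E_m|^3}{\Pi}\big)+o_{p\to\infty}(1).
\]
The function $E_m$ has period $\pi\sqrt m$ in each variable, so these means converge to the means over a period. By \eqref{linear}, \eqref{third} and \eqref{mainterm}, the right hand side is, for $p$ large in terms of $m$,
\[
1-\frac{1+4\hat\nu_m(4)}{16N(m)}+O\big(N(m)^{-27/25}\big).
\]
Let $m\to\infty$ in $S^*$ and recall that $16N(m)=8N(n)$.
\end{proof}

\begin{rem}\label{rem:prescribed}
Let $a\in[-1,1]$ and let $\Psi(n)\to\infty$ arbitrarily slowly. Then there is a sequence with $N\to\infty$ and $\hat\nu_n(4)\to a$ along which \eqref{twoterm} holds for $B(s,z)$, uniformly in $z$ and $s\ge\Psi(n)/\sqrt n$. Indeed, by \cite[Theorem 1.1]{CKW} there is a sequence of $m$ with $N(m)\to\infty$ and $\hat\nu_m(4)\to a$. For $n=4^jm$ we have $\cE_n=2^j\cE_m$, so the nodal set of $f_n$ consists of $4^j$ reflected and rescaled copies of that of $f_m$. Counting the copies in $B(s,z)$ and applying Theorem \ref{thm:all} to $m$ gives \eqref{twoterm} with error $O(N^{-27/25}+\sqrt m/\Psi(n))$. It remains to take $j$ large in terms of $m$.
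\end{rem}

\appendix
\section{Proof of Lemma \ref{lem:local}}\label{appendix}
Write $E=\left(\begin{smallmatrix}u&d^t\\ d&G\end{smallmatrix}\right)$, with $u\in\R$, $d\in\R^2$ and $G$ a symmetric $2\times2$ matrix. Conditionally on $F=0$, the vector $\sqrt2\nabla F$ has covariance $I+\Gamma$, where $\Gamma=G-dd^t/(1+u)$. In polar coordinates, with $e_t=(\cos t,\sin t)$,
\[
2\sqrt2K=\frac1{\sqrt{1+u}}\cdot\frac1{2\pi}\int_0^{2\pi}\sqrt{1+\Gamma e_t\cdot e_t}\,dt .
\]
This is a smooth function of $E$ as long as $I+E$ is positive definite. The second factor equals
\[
1+\frac{\Tr\Gamma}4-\frac{2\Tr(\Gamma^2)+(\Tr\Gamma)^2}{64}+O(|\Gamma|^3),
\]
and the first equals $1-u/2+3u^2/8+O(|u|^3)$. Thus \eqref{taylor} holds with
\[
P_1(E)=\frac{\Tr G}4-\frac u2,\qquad P_2(E)=\frac{3u^2}8-\frac{u\Tr G}8-\frac{|d|^2}4-\frac{\Tr(G^2)}{32}-\frac{(\Tr G)^2}{64}.
\]

Let $c=\cos\theta$ and $s=\sin\theta$. The matrix $I+E$ is the $\mu$-average of the matrix of pairwise products of $\psi_\theta,\sqrt2\partial_1\psi_\theta,\sqrt2\partial_2\psi_\theta$. By the double angle formulas, the latter is $\operatorname{diag}(1,2c^2,2s^2)+A_1+A_2+A_3$, where
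\[
A_1=\begin{pmatrix}-\cos\alpha&\sqrt2c\sin\alpha&0\\ \sqrt2c\sin\alpha&2c^2\cos\alpha&0\\0&0&-2s^2\cos\alpha\end{pmatrix},
\]
\[
A_3=\begin{pmatrix}\cos\alpha\cos\beta&-\sqrt2c\sin\alpha\cos\beta&-\sqrt2s\cos\alpha\sin\beta\\ -\sqrt2c\sin\alpha\cos\beta&-2c^2\cos\alpha\cos\beta&2cs\sin\alpha\sin\beta\\ -\sqrt2s\cos\alpha\sin\beta&2cs\sin\alpha\sin\beta&-2s^2\cos\alpha\cos\beta\end{pmatrix}.
\]
The matrix $A_2$ is obtained from $A_1$ by exchanging $(c,\alpha)$ with $(s,\beta)$, as well as the last two rows and the last two columns. By the symmetry of $\mu$, the average of $\operatorname{diag}(1,2c^2,2s^2)$ is $I$. Expanding $A_1+A_2+A_3$ in exponentials gives \eqref{fourier}, and applying $P_1$ gives \eqref{linear}.

The left hand side of \eqref{diagonal} is the mean of $P_2(A_1)+P_2(A_2)+P_2(A_3)$ over $\alpha,\beta\in[0,2\pi]$. The two quantities in \eqref{side} are the means of $P_2(A_1)$ and $P_2(A_2)$. The relevant means are as follows.
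\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc|c}
&u^2&u\Tr G&|d|^2&\Tr(G^2)&(\Tr G)^2&P_2\\ \hline
A_1&1/2&-\cos2\theta&(1+\cos2\theta)/2&1+\cos^22\theta&2\cos^22\theta&-\cos(4\theta)/32\\
A_2&1/2&\cos2\theta&(1-\cos2\theta)/2&1+\cos^22\theta&2\cos^22\theta&-\cos(4\theta)/32\\
A_3&1/4&-1/2&1/2&1&1&-1/64
\end{array}
\]
The last column gives \eqref{diagonal} and \eqref{side}. \qed

\end{document}
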